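# Certifying Chiral Superfluid Order by the Extinction of a Collision Halo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference of independent samples has shown that two condensates in the second Bloch band of an optical lattice lock their relative phase. The value of this phase, which decides whether time-reversal symmetry is broken, is invisible to that method. Here we show that it is recorded by the atoms that collide during time of flight. To leading order in the scattering length, every condensate with a real order parameter scatters a minimal number of atoms into halos centered at zero momentum, whatever its shape or Hamiltonian. Chiral order extinguishes the innermost of these halos and, for a Thomas-Fermi cloud, violates the bound by more than a factor of six. The halo populations also bound the chirality of an arbitrary many-body state of the two condensate modes, and they determine the phases of the Bragg peaks up to unavoidable ambiguities. Neither a second sample nor an additional laser pulse is required.

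---

A Bose-Einstein condensate breaks time-reversal symmetry if no constant phase factor makes its wave function real. When time reversal exchanges two band minima, this can be seen in the populations of the Bragg peaks [1]. The second band of the bipartite square lattice [2] is a harder case, because each of its two minima is its own time reverse. The symmetry then depends on the relative phase $\phi$ of the two condensates, for which theory predicts $\pm\pi/2$ [3,4]. Kock *et al.* [5] let two independent samples interfere and found that $\phi$ is locked to a fixed value $\phi_0$ modulo $\pi$. The identification $\phi_0=\pi/2$ relies on minimizing the interaction energy and on comparing condensate populations with a Hubbard model [4,6]. Nuske *et al.* later found that chiral order suppresses collisional decay to the lowest band by destructive interference [7], again with an interpretation based on a lattice model. Proposals for direct phase measurements use Raman or Bragg pulses [8], a quench with an auxiliary lattice [9], or matter-wave lenses [10]. Numerical phase retrieval based on the finite size of the sample has also been proposed [11].

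In this work we show that a single freely expanding sample can certify chiral order, with no model of the lattice. The signal lies in the $s$-wave halos formed as the Bragg components fly through each other. Such halos are well understood [12] and have been measured after release from optical lattices [13]. When two pairs of Bragg components feed the same halo, their scattering amplitudes interfere. This is a free-space relative of the cancellation in Ref. [7], which is the closest precedent for our mechanism. In free space, however, the final states and matrix elements are universal. This lets us derive an inequality obeyed by all real order parameters, a bound on the chirality, and a uniqueness result for the Bragg phases. Our results are analytical, with pair amplitudes taken to first order in the scattering length. The derivations are given in the Supplemental Material.

We consider the lattice of Ref. [5], formed in the $xy$-plane by light of wave number $k$, and set $\hbar=1$. The band minima $X_\pm=\frac k2(1,\pm1)$ have real Bloch functions $\psi_\pm$. A balanced condensate with envelope $f\ge0$ is described by

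$$
\psi\propto f\,(\psi_++e^{i\phi}\psi_-). \tag{1}
$$

Its four innermost Bragg peaks lie on a circle of radius $q_0=k/\sqrt2$. Peaks 1 and 3, at $\pm\frac k2(1,1)$, belong to $X_+$. Peaks 2 and 4, at $\pm\frac k2(1,-1)$, belong to $X_-$.

No improvement in precision would allow the method of Ref. [5] to find $\phi_0$. Let $N_-$ count the atoms, in all samples, that occupy Bragg peaks of $X_-$. The unitary operator $e^{i\pi N_-/2}$ maps the real states $\phi\in\{0,\pi\}$ onto the chiral states $\phi=\pm\pi/2$, and real domains onto chiral domains. It commutes with collisionless flight and with detection of the separated peaks. Hence real and chiral order produce the same probability distribution of images, however many samples are superposed. A measurement of $\phi_0$ needs a process that connects the two band minima.

Elastic collisions provide one. Two atoms from different peaks are scattered onto the sphere that has these peaks as antipodes. The pairs $(1,2)$, $(2,3)$, $(3,4)$ and $(4,1)$ produce four distinct side halos, whose populations do not depend on any phase. The pairs $(1,3)$ and $(2,4)$ both have zero total momentum and the same energy, so they share one central halo of radius $q_0$. If $c_j$ is the amplitude of peak $j$, this halo is driven by $c_1c_3+c_2c_4$. For a real wave function, $c_3=c_1^*$ and $c_4=c_2^*$, and the two terms necessarily add. For the state (1) they differ by the factor $e^{2i\phi}$, which equals $-1$ for chiral order.

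Our central result is that the constructive interference survives for every real order parameter. Let $\nu(q)\,dq$ be the mean number of condensed atoms with momentum of modulus between $q$ and $q+dq$. Let $H_0$ be the mean number of scattered pairs with total momentum near zero, within a tolerance $1/b$ specified in the Supplemental Material. Let $\Omega$ be the volume of a convex region that contains the condensate with a margin $b$. *If in every run the order parameter is real up to a constant phase, then*

$$
H_0\;\ge\;H_{\min}\equiv\frac{\pi\sigma}{4\,\Omega}\int_0^\infty\nu(q)^2\,dq , \tag{2}
$$

where $\sigma=8\pi a_s^2$ and $a_s$ is the scattering length.

The order parameter may have any shape, with nodes, domain walls or spatially separated components, and it may change from run to run. No Bloch functions, lattice symmetry or thermal equilibrium are assumed. A count below $H_{\min}$ therefore excludes all real scenarios at once.

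For a cloud of radius $\ell\gg1/q_0$ one can choose $1/q_0\ll b\ll\ell$. Equation (2) then holds for each concentric shell of Bragg peaks separately, and from now on we use the innermost shell. In this limit $H_0$ is half the number of atoms in the central halo, so no coincidence detection is needed. Overestimating $\Omega$ or blurring $\nu$ by finite resolution only lowers $H_{\min}$, and cannot produce a false violation.

Chiral order violates Eq. (2) by a wide margin. Let $S$ be the number of pairs in the four side halos together. For the state (1), with four equally populated peaks and an envelope symmetric about the $z$-axis, we find

$$
\frac{H_0}{S}=\frac{1+V\cos2\phi}{2}. \tag{3}
$$

The atom number and the cross section cancel in this ratio. The visibility $V\le1$ depends only on the shape of $f$. For a Gaussian, $V=1$, and the ratio is $1$ for real order, $1/2$ for a random phase, and $0$ for chiral order. For a Thomas-Fermi profile we prove $V\ge\sqrt2-\frac12$ and

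$$
H_0^{\rm chiral}<0.043\,S,\qquad H_{\min}>0.274\,S,\qquad H_0^{\rm real}>0.957\,S . \tag{4}
$$

The two scenarios that give identical fringes in Ref. [5] thus differ by a factor above twenty in the central halo. The chiral one falls below $H_{\min}$ by a factor above six.

The same ratio measures the chirality even when no condensate wave function is assumed. Let $b_\pm$ annihilate an atom in the mode $f\psi_\pm$, and let $N$ be the number of atoms in these two modes. The operator $L=i(b_-^\dagger b_+-b_+^\dagger b_-)$ is the population difference of the two chiral modes $f(\psi_+\pm i\psi_-)/\sqrt2$. It is odd under time reversal and represents the staggered orbital angular momentum. For a lattice with fourfold symmetry, *every pure or mixed many-body state of the two modes satisfies*

$$
\frac{\langle L^2\rangle}{\langle N^2\rangle}\;\ge\;1-\frac{H_0}{VS}. \tag{5}
$$

The reason is that, for $V=1$, only atoms of opposite chirality can scatter into the central halo. Observing the chiral value in Eq. (4) would give $\langle L^2\rangle>0.95\,\langle N^2\rangle$. Since $|L|\le N$, this concentrates $L/N$ near $\pm1$. Measurements on single samples would then establish both the locking of $\phi$ and its value.

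The outer halos contain the remaining phase information. The Bragg peaks form the square grid $k(m+\frac12,n+\frac12)$ with integers $m,n$. Denote their phases by $\theta_{mn}$, and consider a rectangular block of at least $4\times4$ populated peaks with a known, axially symmetric envelope. *For almost all phases, and also for the real and chiral states (1), the populations of peaks and halos determine all $\theta_{mn}$ in the block up to*

$$
\theta_{mn}\to\pm\theta_{mn}+\gamma_0+\gamma_1m+\gamma_2n+\gamma_3(m^2+n^2). \tag{6}
$$

The sign corresponds to time reversal combined with inversion. The other terms describe a global phase, a translation, and a short free flight. None of these operations changes any halo population, so the ambiguity cannot be reduced. None of them turns the chiral state into a real one.

The calculation assumes that the detected modes are empty at release and that the mean-field phase acquired in flight is small. This phase is of order $\eta=4\pi a_sn_0\ell/q_0$, with $n_0$ the peak density. The second condition matters, because interactions in flight can imitate signatures of complex order [14].

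For a spherical Thomas-Fermi cloud with $N_B$ atoms, all in the four inner peaks,

$$
S=\frac{25}{16}\Big(\frac{a_sN_B}{\ell}\Big)^2=\Big(\frac{\eta\, q_0\ell}{6}\Big)^2 .
$$

A large sample therefore combines small $\eta$ with many scattered pairs. For $^{87}$Rb in a 1064 nm lattice, with $N_B=10^4$ and $\ell=10\,\mu$m, comparable to Ref. [4], one obtains $S\approx44$ pairs per run and $\eta\approx1$. This is at the edge of the perturbative regime. As a check, we have calculated the leading mean-field contribution to the dark halo for four Gaussian packets. Most terms cancel, leaving $H_0/S\approx1.9\times10^{-4}\,\eta^2$.

The main experimental demand is to separate the thin halos from the thermal background, which favors cold samples and three-dimensional detection. The test is one-sided, since a chiral sample broken into many domains need not violate Eq. (2). It also does not give the sign of the chirality, because the two signs are related by a lattice translation. The method of Ref. [5] does compare these signs between two samples, so the two measurements together would show both that the order is chiral and that its handedness is chosen spontaneously.

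## Supplemental Material

### Theoretical analysis of collision halos

After release at $t=0$, the atoms of mass $M$ move freely and interact through $W=\frac g2\int d^3r\,\hat\psi^\dagger\hat\psi^\dagger\hat\psi\hat\psi$, with $g=4\pi a_s/M$. We write $\hat\psi(\mathbf r)=(2\pi)^{-3/2}\int d^3p\,e^{i\mathbf p\cdot\mathbf r}a_{\mathbf p}$ and work in the interaction picture. Treating pair production to first order is standard [12]. We first put it into a form valid for any initial state.

**The pair amplitude.** Let the modes $\mathbf p_{1,2}=\mathbf K/2\pm\mathbf q$ be empty in the initial state $|\Psi\rangle$. Then

$$
a_{\mathbf p_1}a_{\mathbf p_2}W(t)|\Psi\rangle=[a_{\mathbf p_1},[a_{\mathbf p_2},W(t)]]\,|\Psi\rangle
=\frac{g}{(2\pi)^3}\int d^3p\;e^{i(q^2-p^2)t/M}a_{\mathbf K/2+\mathbf p}\,a_{\mathbf K/2-\mathbf p}|\Psi\rangle .
$$

The final state is $|\Psi_{\rm out}\rangle=(1-i\int_0^\infty W\,dt)|\Psi\rangle$. Including the factor $-i$, the time integral gives $-M/(p^2-q^2-i0)$. We now use

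$$
\frac{4\pi}{p^2-q^2-i0}=\int d^3\rho\;e^{i\mathbf p\cdot\boldsymbol\rho}\,\frac{e^{iq\rho}}{\rho} \tag{S1}
$$

to obtain

$$
a_{\mathbf p_1}a_{\mathbf p_2}|\Psi_{\rm out}\rangle=-\frac{a_s}{(2\pi)^3}\int d^3R\;e^{-i\mathbf K\cdot\mathbf R}\,Q(\mathbf R,q)|\Psi\rangle , \tag{S2}
$$

$$
Q(\mathbf R,q)=\int d^3\rho\;\frac{e^{iq\rho}}{\rho}\;\hat\psi(\mathbf R+\boldsymbol\rho/2)\,\hat\psi(\mathbf R-\boldsymbol\rho/2). \tag{S3}
$$

The amplitude does not depend on the direction of $\mathbf q$. Directions that point to occupied modes can therefore be masked, and all pair numbers below refer to the full solid angle.

To select small total momenta, let $\chi(\mathbf R)\ge0$ have unit integral and vanish for $R>b$. We count each pair with the weight $|\int d^3R\,\chi\,e^{-i\mathbf K\cdot\mathbf R}|^2$. This weight is at most one and has a width of order $1/b$. The number of pairs is one half of the weighted integral of the squared norm of Eq. (S2) over $\mathbf K$ and $\mathbf q$. Parseval's theorem gives

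$$
H_0=\frac{\sigma}{32\pi^3}\int_0^\infty q^2dq\int d^3R\;\langle Q_\chi^\dagger Q_\chi\rangle , \tag{S4}
$$

where $Q_\chi$ is the convolution of $Q$ with $\chi$ in the variable $\mathbf R$. By linearity this also holds for mixed states.

**The bound for real order parameters.** We describe the ensemble of runs as a mixture of states labeled by $\lambda$, with order parameters $\psi_\lambda$ such that

$$
\langle\hat\psi(\mathbf r)\hat\psi(\mathbf r')\rangle_\lambda=\psi_\lambda(\mathbf r)\psi_\lambda(\mathbf r').
$$

This allows for additional thermal atoms with random phases, which do not contribute to this average. For pure condensates of exactly $N$ atoms, the argument applies with an extra factor $1-1/N$ in the bound.

All $\psi_\lambda$ vanish outside a convex region. This region contains the midpoint of any two of its points, so $\langle Q_\chi\rangle_\lambda$ vanishes outside the enlarged region of volume $\Omega$. Two applications of the Cauchy-Schwarz inequality yield

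$$
\int d^3R\,\langle Q_\chi^\dagger Q_\chi\rangle_\lambda\;\ge\int d^3R\,|\langle Q_\chi\rangle_\lambda|^2\;\ge\;\frac1\Omega\Big|\int d^3R\,\langle Q\rangle_\lambda\Big|^2. \tag{S5}
$$

Let $\tilde\psi_\lambda$ be the Fourier transform of $\psi_\lambda$, and define

$$
\mu_\lambda(p)=\int d^3p'\,\delta(p-|\mathbf p'|)\,\tilde\psi_\lambda(\mathbf p')\tilde\psi_\lambda(-\mathbf p'),
\qquad
\mathcal F[\mu](q)=\frac{2q}{\pi}\int_0^\infty\frac{\mu(p)\,dp}{p^2-q^2-i0}.
$$

Equation (S1) shows that $q\int d^3R\,\langle Q\rangle_\lambda=2\pi^2\mathcal F[\mu_\lambda](q)$. We denote the average over $\lambda$ by a bar and write $\|h\|^2=\int_0^\infty|h|^2dq$. For any choice of phases $\alpha_\lambda$, Eqs. (S4) and (S5) imply

$$
H_0\ge\frac{\pi\sigma}{8\Omega}\,\overline{\|\mathcal F[\mu_\lambda]\|^2}\ge\frac{\pi\sigma}{8\Omega}\,\Big\|\mathcal F\big[\,\overline{e^{-2i\alpha_\lambda}\mu_\lambda}\,\big]\Big\|^2 . \tag{S6}
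$$

The second step uses the linearity of $\mathcal F$ and the convexity of the squared norm.

Now suppose that $u_\lambda=e^{-i\alpha_\lambda}\psi_\lambda$ is real. Then $\tilde u_\lambda(-\mathbf p)=\tilde u_\lambda(\mathbf p)^*$, so $e^{-2i\alpha_\lambda}\mu_\lambda$ is the radial momentum distribution of that run. Its average is $\nu$.

Furthermore, $\mathcal F[\mu]=\mathcal H\mu+i\mu$, where

$$
\mathcal H\mu(q)=\frac1\pi\,\mathrm P\!\int_{-\infty}^\infty\frac{\mu(|p|)}{p-q}\,dp
$$

is the Hilbert transform of the even extension of $\mu$. The Hilbert transform preserves the norm on the real line and maps even functions to odd ones, so $\|\mathcal H\mu\|=\|\mu\|$. For real $\nu$ this gives $\|\mathcal F[\nu]\|^2=2\|\nu\|^2$, and Eq. (S6) becomes Eq. (2).

Every step leading to Eq. (S6) holds at fixed $q$. We have therefore also shown

$$
\frac{dH_0}{dq}\ge\frac{\pi\sigma}{8\Omega}\big[\nu(q)^2+\mathcal H\nu(q)^2\big].
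$$

A shell of Bragg peaks of width $1/\ell$ contributes to $\mathcal H\nu$ a feature of the same width, with square-integrable tails $\propto1/(q-q_0)$. The shells thus decouple for $q_0\ell\gg1$, and Eq. (2) holds for each of them in that limit.

**Nearly real order parameters.** A small imaginary part cannot cause a large violation. Write $e^{-i\alpha_\lambda}\psi_\lambda=u+iw$ with real functions $u,w$. Let $\nu_u$, $\nu_w$ and $\nu_{uw}$ be the integrals of $|\tilde u|^2$, $|\tilde w|^2$ and $\tilde u\tilde w^*$ over the sphere of radius $p$. All three are real, and $\nu_{uw}^2\le\nu_u\nu_w$.

The radial momentum distribution of the run is $\nu_\lambda=\nu_u+\nu_w$. Hence

$$
|e^{-2i\alpha_\lambda}\mu_\lambda-\nu_\lambda|=|-2\nu_w+2i\nu_{uw}|\le2\sqrt{\nu_\lambda\nu_w},
$$

and the average of the right side is at most $2\sqrt{\nu\bar\nu_w}$. Since $\|\mathcal F[h]\|\le2\|h\|$ for any complex $h$, the triangle inequality in Eq. (S6) gives

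$$
H_0\ge H_{\min}\big(1-\sqrt{8\epsilon}\,\big)^2,\qquad\text{provided }\ \epsilon\equiv\frac{\int\nu\,\bar\nu_w\,dq}{\int\nu^2\,dq}\le\frac18 .
$$

The size of a violation thus bounds the imaginary fraction $\epsilon$ from below, for every choice of the phases $\alpha_\lambda$.

**Narrow Bragg peaks.** Let $\psi=f\sum_jc_je^{i\mathbf k_j\cdot\mathbf r}$ with $\int f^2d^3r=1$, so that $|c_j|^2$ is the population of peak $j$. A halo is specified by its total momentum $\mathbf K_h$ and its radius $q_h$. It is fed by all unordered pairs $\{j,l\}$ with $\mathbf k_j+\mathbf k_l=\mathbf K_h$ and $\mathbf k_j-\mathbf k_l=2q_h\mathbf e_{jl}$, where $\mathbf e_{jl}$ is a unit vector.

For $q_h\ell\gg1$ we evaluate the angular integral in Eq. (S3) by stationary phase. The resonant contribution comes from the direction $\boldsymbol\rho=-\rho\,\mathbf e_{jl}$ and carries the factor $2\pi i\,e^{-iq_h\rho}/(q_h\rho)$. Each unordered pair occurs twice, so the contribution of this halo is

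$$
\langle Q\rangle\simeq\frac{4\pi i}{q_h}\,e^{i\mathbf K_h\cdot\mathbf R}\int_0^\infty d\rho\;e^{i(q-q_h)\rho}\,P(\mathbf R,\rho/2),
$$

where

$$
P=\sum_{\{j,l\}}c_jc_l\,F_{\mathbf e_{jl}},\qquad F_{\mathbf e}(\mathbf R,s)=f(\mathbf R+s\mathbf e)f(\mathbf R-s\mathbf e).
$$

We insert this into Eq. (S4), with the window centered on $\mathbf K_h$. Parseval's theorem in $q$ then gives the number of pairs in the halo,

$$
H=2\sigma\int_0^\infty ds\int d^3R\;|P(\mathbf R,s)|^2. \tag{S7}
$$

Here $s=q_ht/M$ is the distance each packet has moved in the center-of-mass frame. For a single pair of peaks, Eq. (S7) is the usual collision rate $\sigma v_{\rm rel}n_jn_l$ integrated over space and time [12].

### Halo populations in the second band

Let $F_1$ and $F_2$ denote $F_{\mathbf e}$ for the directions of $\mathbf k_1$ and $\mathbf k_2$. Define

$$
I=\int_0^\infty\!ds\!\int\! d^3R\,F_1^2=\frac14\int dy\,dz\Big(\int dx\,f^2\Big)^2,\qquad V=\frac1I\int_0^\infty\!ds\!\int\! d^3R\,F_1F_2 .
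$$

The second expression for $I$ follows by using $\mathbf R\pm s\mathbf e$ as integration variables. By axial symmetry, $I$ is the same for all directions $\mathbf e$ in the plane, and $0<V\le1$.

For the state (1) with $N_B$ atoms in the four inner peaks, $c_1c_3=N_B/4$ and $c_2c_4=e^{2i\phi}N_B/4$. Equation (S7) gives

$$
S=\tfrac12\sigma IN_B^2,\qquad H_0=\tfrac14\sigma IN_B^2\,(1+V\cos2\phi), \tag{S8}
$$

which is Eq. (3). For $f\propto e^{-(x^2+y^2)/2\ell^2}$, the function $F_{\mathbf e}=f(\mathbf R)^2e^{-s^2/\ell^2}$ is independent of $\mathbf e$, and so $V=1$.

**Arbitrary states of the two modes.** Equation (S3) contains only annihilation operators. Equation (S7) therefore remains valid with $|P|^2$ replaced by $\langle P^\dagger P\rangle$ and each $c_j$ proportional to $b_+$ or $b_-$.

Let $\kappa$ be the weight of one inner peak in a normalized Bloch function. By fourfold symmetry it is the same for $\psi_+$ and $\psi_-$. Since both functions are real, the central halo has $P=\kappa(F_1b_+^2+F_2b_-^2)$. With $B=b_+^2+b_-^2$ and $N_\pm=b_\pm^\dagger b_\pm$, we obtain

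$$
H_0=2\sigma I\kappa^2\big\langle V\,B^\dagger B+(1-V)(b_+^{\dagger2}b_+^2+b_-^{\dagger2}b_-^2)\big\rangle,\qquad S=2\sigma I\kappa^2\langle4N_+N_-\rangle .
$$

The chiral modes have annihilation operators $d_\pm=(b_+\mp ib_-)/\sqrt2$. In these terms $B=2d_+d_-$ and $L=d_+^\dagger d_+-d_-^\dagger d_-$, which gives the operator identity

$$
B^\dagger B=N^2-L^2 .
$$

The term proportional to $1-V$ is nonnegative, and $4N_+N_-\le N^2$. For $S>0$ it follows that $H_0/S\ge V\langle N^2-L^2\rangle/\langle N^2\rangle$, which is Eq. (5).

**Visibility for a Thomas-Fermi envelope.** Every section at fixed $z$ is a rescaled copy of $f^2=\max(1-x^2-y^2,0)$. Rescaling multiplies the two integrals defining $V$ by the same factor, so it suffices to treat this planar profile. The denominator is

$$
\frac14\int_{-1}^1dy\,\frac{16}{9}(1-y^2)^3=\frac{128}{315}.
$$

The four points in $F_1F_2$ are the corners of a square with sides of length $d=\sqrt2\,s$ along the axes. If all corners lie in the disk, the sum of $f^2$ over either diagonal is the same. The smaller of $F_1^2$ and $F_2^2$ therefore belongs to the diagonal through the outermost corner, and it is a lower bound for $F_1F_2$.

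By symmetry we may place the outermost corner at $(x,y)$ with $0<y<x$ and multiply by eight. This corner is outermost when $0<d<2y$. With $r^2=x^2+y^2<1$, the numerator is at least

$$
\frac{8}{\sqrt2}\int dx\,dy\,(1-r^2)\int_0^{2y}\!dd\;\big[1-(x-d)^2-(y-d)^2\big].
$$

The inner integral equals $2y(1-r^2)+4xy^2-\frac43y^3$. In polar coordinates the whole expression becomes

$$
\frac8{\sqrt2}\Big[\frac{8}{105}\,(2-\sqrt2)+\frac2{35}\cdot\frac89\,(\sqrt2-1)\Big]=\frac{128\sqrt2-64}{315}.
$$

Hence $V\ge\sqrt2-\frac12$. With Eq. (3), this gives the first and third inequalities of Eq. (4).

**Threshold for a Thomas-Fermi envelope.** Let $A(s)=\int d^3R\,F_1$. For narrow peaks, $\nu(q_0+p)/N_B$ is the distribution of one in-plane momentum component of $f$. Its Fourier transform at distance $2s$ is $A(s)$. Parseval's theorem and Eq. (S8) give

$$
\int\nu^2dq=\frac{2N_B^2}{\pi}\int_0^\infty A^2ds,\qquad \frac{H_{\min}}{S}=\frac1{\Omega I}\int_0^\infty A^2ds .
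$$

This ratio is independent of the size and aspect ratio of the cloud. We may therefore take $f^2=\frac{15}{8\pi}(1-x^2-y^2-z^2)$ in the unit ball. Then $I=25/(64\pi)$, and $\Omega=4\pi/3$ for $b\ll\ell$.

A product of two values of $f$ is at least the square of the smaller one. For $0\le s\le1$ this yields

$$
A(s)\ge\frac{15}{8}\int_s^1(1-x^2)^2dx=(1-s)^3\Big(1+\frac98s+\frac38s^2\Big)\ge(1-s)^3 .
$$

Thus $\int A^2ds\ge1/7$ and $H_{\min}/S\ge48/175>0.274$, which completes Eq. (4).

**Mean-field correction.** We keep only the four inner packets. They have envelopes $u_j$, densities $n_j=|u_j|^2$ and velocities $v\mathbf e_j$, with $v=q_0/M$. We use the coupled-envelope equations of four-wave mixing [15],

$$
i(\partial_t+v\,\mathbf e_j\!\cdot\!\nabla)u_j=g\Big(2\sum_ln_l-n_j\Big)u_j+2g\,u_{j+2}^*u_{j+1}u_{j-1},
$$

with indices modulo four, and insert $P=u_1u_3+u_2u_4$ into Eq. (S7).

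Take a spherical Gaussian and measure lengths in units of $\ell$. At zeroth order, $n_j=\frac14n_0G(\mathbf R-s\mathbf e_j)$ with $G=e^{-R^2}$, and chiral order gives $u_2u_4=-u_1u_3$. The right side reduces to $g(n_j+2n_{j+1}+2n_{j-1})u_j$. To first order, each packet therefore only acquires a phase factor $e^{-i\vartheta_j}$, and

$$
P=-i\delta\,u_1u_3,\qquad \delta=\vartheta_1+\vartheta_3-\vartheta_2-\vartheta_4 .
$$

The phase that an adjacent packet $l$ imprints on packet $j$ is

$$
\frac\eta2\int_0^sds'\;G\big(\mathbf R-(s-s')\mathbf e_j-s'\mathbf e_l\big).
$$

This is symmetric in $j$ and $l$, so all such terms cancel in $\delta$. Only the self-phases remain:

$$
\delta=\frac\eta2\,s\,e^{-R^2-s^2}\big[\cosh(2s\,\mathbf e_1\!\cdot\!\mathbf R)-\cosh(2s\,\mathbf e_2\!\cdot\!\mathbf R)\big].
$$

To leading order, $H_0/S$ is one quarter of the average of $\delta^2$ with weight $|u_1u_3|^2\propto e^{-2R^2-2s^2}$. The squared bracket, averaged over $\mathbf R$ with weight $e^{-4R^2}$, equals $(e^{s^2/2}-1)^2$. The remaining Gaussian integrals give

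$$
\frac{H_0}{S}\simeq\frac{\eta^2}{64}\Big[3^{-3/2}-2\,(7/2)^{-3/2}+4^{-3/2}\Big]\approx1.9\times10^{-4}\,\eta^2 .
$$

This is the leading term within the four-packet model. It does not extend Eq. (2) beyond weak coupling.

### Reconstruction of the Bragg phases

Consider a rectangle of peaks with diagonals $\{j,l\}$ and $\{j',l'\}$, and suppose that its circumscribed circle contains no other peak. By Eq. (S7), its halo has the population

$$
2\sigma I\big[\,|c_jc_l|^2+|c_{j'}c_{l'}|^2+2V'|c_jc_lc_{j'}c_{l'}|\cos(\theta_j+\theta_l-\theta_{j'}-\theta_{l'})\big].
$$

The overlap $V'>0$ is fixed by $f$ and by the angle between the diagonals. The populations therefore determine the cosine, whose argument is analogous to a closure phase in radio interferometry [16].

We use three kinds of rectangles: unit squares, pairs of adjacent unit squares, and the tilted squares formed by the four neighbors of a peak. In units of $k$, their circles have squared radii $\frac12$, $\frac54$ and $1$, and each passes through exactly four grid points. Define

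$$
\Phi_{mn}=\theta_{mn}+\theta_{m+1,n+1}-\theta_{m+1,n}-\theta_{m,n+1},
$$

$$
D_{mn}=\theta_{m+1,n}+\theta_{m-1,n}-\theta_{m,n+1}-\theta_{m,n-1}.
$$

The data then comprise $\cos\Phi$ for every unit square, the cosine of the sum of $\Phi$ over every two adjacent squares, and $\cos D$ at every interior peak. Suppose that phases $\theta'$ give the same data as $\theta$. Equalities of phases below hold modulo $2\pi$.

**Generic phases.** We make two assumptions. First, no $\Phi_{mn}$ is a multiple of $\pi$. Second, for each unit square of interior peaks, no nonempty selection of terms from

$$
D_{mn}-D_{m+1,n}-D_{m,n+1}+D_{m+1,n+1} \tag{S9}
$$

adds up to a multiple of $\pi$. Each of the four terms contains a phase that is absent from the other three, so none of these sums vanishes identically. The two assumptions therefore exclude only a set of measure zero.

The unit squares give $\Phi'_{mn}=\pm\Phi_{mn}$. The pairs of squares fix the product of the sines of adjacent $\Phi$. This product is nonzero, so the sign is the same throughout the block. After replacing $\theta'$ by $-\theta'$ if necessary, we have $\Phi'=\Phi$. The mixed difference of $\theta'-\theta$ then vanishes, which means

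$$
\theta'_{mn}-\theta_{mn}=\xi_m+\zeta_n,\qquad D'_{mn}-D_{mn}=\Delta^2\xi_m-\Delta^2\zeta_n , \tag{S10}
$$

for some sequences $\xi$ and $\zeta$. Here $\Delta^2\xi_m=\xi_{m+1}-2\xi_m+\xi_{m-1}$.

By Eq. (S10), the alternating sum (S9) is the same for $D'$ and $D$. The tilted squares give $D'_{mn}=\pm D_{mn}$. If some of the four signs were reversed, the corresponding terms of (S9) would add up to a multiple of $\pi$, contrary to the second assumption. In a block of size at least $4\times4$, every interior peak belongs to a unit square of interior peaks. Hence $D'=D$ throughout.

Equation (S10) now gives $\Delta^2\xi_m=\Delta^2\zeta_n$ for all interior $m$ and $n$. Both sides must equal one constant, which we call $2\gamma_3$. Summing twice yields Eq. (6).

**Real and chiral states.** Place the origin at an $s$-orbital site. Both $\psi_\pm$ are real and even about this point, so their Fourier coefficients are real. For $\phi\in\{0,\pi,\pm\pi/2\}$, all $\Phi_{mn}$ and $D_{mn}$ are then multiples of $\pi$. Their cosines determine them with no sign ambiguity. Thus $\Phi'=\Phi$ and $D'=D$, and Eq. (6) follows from Eq. (S10) as before.

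**The remaining ambiguity.** All pairs feeding one halo share the same momentum and energy. The polynomial in Eq. (6) therefore multiplies $P$ by a constant phase, while $\theta\to-\theta$ replaces $P$ by $P^*$. Neither operation changes Eq. (S7). Both also preserve $\cos\Phi$ for the central square, which is $+1$ for every real state and $-1$ for the chiral states.
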